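# Concentrating solutions of critical Kirchhoff equations: category bounds without monotonicity, and the exact existence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a singularly perturbed Kirchhoff equation in $\mathbb R^3$ we bound the number of positive $k$-peak solutions below by the Lusternik–Schnirelmann category of the product of $k$ local minimum sets of the potential. The potential and the critical nonlinearity are merely continuous, and no monotonicity or Ambrosetti–Rabinowitz condition is assumed. For the nonlinearity $\lambda u^q+u^5$ we identify the exact threshold in $\lambda$ for concentration. When $1<q<3$ it lies strictly below the Brezis–Nirenberg threshold.

## 1. Introduction

Let $a>0$ and $b\ge0$. We study

$$-\Big(\varepsilon^2a+\varepsilon b\int_{\mathbb R^3}|\nabla u|^2\Big)\Delta u+V(x)u=g(u),\qquad u>0,\quad u\in H^1(\mathbb R^3),\tag{1}$$

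under two standing assumptions.

**(V)** $V$ is continuous and $V_*:=\inf V>0$. There are bounded open sets $\Lambda_1,\dots,\Lambda_k$ with disjoint closures such that $m_i:=\inf_{\Lambda_i}V<\min_{\partial\Lambda_i}V$.

**(g)** $g$ is continuous, $g=0$ on $(-\infty,0]$, $g(s)=o(s)$ as $s\to0$, and $g(s)/s^5\to\kappa\in[0,\infty)$ as $s\to\infty$.

Put
$$M_i=\{x\in\Lambda_i:V(x)=m_i\},\qquad M=\prod_i M_i,\qquad M_\delta=\prod_i\{x:\operatorname{dist}(x,M_i)\le\delta\}.$$
A family or sequence of solutions $u_\varepsilon$, $\varepsilon\to0$, *concentrates at $M$* if each $u_\varepsilon|_{\Lambda_i}$ has a maximum point $x_{i,\varepsilon}$ such that, with fixed $C,c>0$,
$$\operatorname{dist}(x_{i,\varepsilon},M_i)\to0,\qquad u_\varepsilon(x)\le C\sum_i e^{-c|x-x_{i,\varepsilon}|/\varepsilon}.$$
We seek the following conclusion.

**(C)** For every $\delta>0$ and all small $\varepsilon$, (1) has at least $\operatorname{cat}_{M_\delta}(M)$ solutions, and they concentrate at $M$.

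### Known results

He, Li and Peng [16] treat $k=1$, locally Hölder $V$, and $g=g_0+s^5$. They assume that $g_0\in C^1$ is subcritical, that $g_0=o(s^3)$ at $0$, and that $g_0/s^3$ is increasing. They also assume $g_0\ge\lambda s^q$ with $3\le q<5$, and $\lambda$ large if $q=3$. They obtain one concentrating solution, and they obtain (C) when $m_1$ is the *global* minimum of $V$.

Existence of one solution without monotonicity was later proved in three settings:

- subcritical Berestycki–Lions nonlinearities [12];
- $g=\lambda s^q+s^5$ with $1<q\le3$ and $\lambda$ large [15];
- general critical $g$ with a lower bound that puts the energy below the Sobolev threshold [14, 20].

Single-peak and multi-peak existence results can also be transferred from the Schrödinger equation [11].

The category bounds I know of need monotonicity or a nondegenerate ground state. Without these, the best count is due to Cingolani, Jeanjean and Tanaka [8]. They obtain $\operatorname{cuplength}(M)+1$ solutions for $b=0$, $k=1$ and subcritical $g$.

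The limit equation of the model problem is

$$-\Delta u+u=\lambda u^q+u^5,\qquad u>0,\quad u\in H^1(\mathbb R^3).\tag{2}$$

Let $S$ be the Sobolev constant. For $1<q\le3$, Wei and Wu [19] (see also [1]) found $\lambda_q^*>0$ with the following properties. The Nehari level of (2) is below $\frac13S^{3/2}$ exactly when $\lambda>\lambda_q^*$. For $\lambda<\lambda_q^*$ it equals $\frac13S^{3/2}$ and is not attained. For $q<3$ it is attained at $\lambda=\lambda_q^*$.

Positive solutions of (2) are classified for large $\lambda$ in [2]. Uniqueness and Morse index one are proved for certain double powers in [18], but uniqueness fails for (2) when $q<3$ and $\lambda$ is large [19].

### New results

With $G(s)=\int_0^sg$, set
$$A(v)=\int|\nabla v|^2,\qquad B_m(v)=\int\Big(G(v)-\frac m2v^2\Big),\qquad Q_m(v)=\frac{B_m(v)}{A(v)^3}.$$
The quotient $Q_m$ is invariant under translations and under the dilations $v\mapsto v(\cdot/t)$.

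**Theorem 1.** *Conclusion* (C) *holds if*
$$\sup_{H^1\setminus\{0\}}Q_{m_i}>\frac{\kappa}{6S^3}\qquad(i=1,\dots,k).\tag{3}$$
*Condition* (3) *holds in each of the following cases:*

- (a) *$\kappa=0$ and $G(s)>\frac12s^2\max_im_i$ for some $s$;*
- (b) *$\kappa=1$ and $(G(s)-s^6/6)/s^4\to+\infty$ as $s\to\infty$;*
- (c) *$\kappa=1$ and $g(s)\ge\lambda s^q$ for $s>0$, with $1<q<5$ and $\lambda$ large.*

Cases (b) and (c) contain both theorems of [16]. They need no differentiability, monotonicity or global minimality, and they allow several peaks.

Case (a) improves the count in [8] even when $b=0$. For example, if $M_1$ is the exterior of a trefoil knot, embedded in $\mathbb R^3$, its category is $3$ while cup-length plus one is $2$. For $k$ such wells the two numbers are $2k+1$ and $k+1$. (Knot exteriors are aspherical homology circles, so the Eilenberg–Ganea theorem applies; see [9].)

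**Theorem 2.** *Let $g(s)=\lambda s^q+s^5$ for $s>0$, where $1<q<5$ and $\lambda>0$. Put $\bar m=\max_i m_i$ and*
$$\lambda_q=\inf\{\lambda>0:\ (2)\text{ has a solution}\}.$$

1. *If $\lambda>\lambda_q\bar m^{(5-q)/4}$, then* (C) *holds.*
2. *If $\lambda<\lambda_q\bar m^{(5-q)/4}$, no sequence of solutions concentrates at $M$.*
3. *We have $\lambda_q=0$ for $q>3$, $0<\lambda_3\le\lambda_3^*$, and $0<\lambda_q<\lambda_q^*$ for $q<3$.*

The threshold does not depend on $a$ or $b$. The case of equality is not decided here.

If $k=1$ and $\lambda_q<\lambda m_1^{(q-5)/4}<\lambda_q^*$, the rescaled energies of our solutions converge to a number *strictly above*
$$c^*=\tfrac14abS^3+\tfrac1{24}b^3S^6+\tfrac1{24}(b^2S^4+4aS)^{3/2}.$$
This is the compactness level below which [16] and its successors work.

There are two main ingredients. First, we maximize the energy over local dilations of the peaks. The resulting functional is nonsmooth, but at its critical points elliptic regularity forces the maximizer to be unique. Working near a compact set of profiles and using dilation paths are ideas of Byeon and Jeanjean [6]. Second, we prove that every solution of (2) has radial Morse index at most two, using comparison functions familiar from Kwong [17].

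## 2. From stable profiles to multiple solutions

Call $m>0$ *stable* if there are $\nu>0$, a nonempty compact set $\mathcal K\subset H^1$ and a neighbourhood $\mathcal N$ of $\mathcal K$ in $H^1$ such that:

- every $U\in\mathcal K$ is nonnegative, radial and nonincreasing, with $A(U)=1$ and $Q_m(U)=\nu$;
- every $v\in\mathcal N$ with $Q_m(v)\ge\nu$ is a translate of a dilate of an element of $\mathcal K$.

In particular $Q_m\le\nu$ on $\mathcal N$.

**Theorem 3.** *If $m_1,\dots,m_k$ are stable, then* (C) *holds.*

### 2.1. The functional

Decreasing $\delta$ does not decrease the category. We may therefore assume that the closed $4\delta$-neighbourhood of $M_i$ lies in $\Lambda_i$.

Put $\Theta(s)=\frac a2s+\frac b4s^2$. After rescaling $x$, (1) is the Euler equation of
$$J(u)=\Theta(A(u))+\frac12\int V(\varepsilon x)u^2-\int G(u)$$
on the Hilbert space $H_\varepsilon$ with norm $\|u\|^2=\int|\nabla u|^2+V(\varepsilon x)u^2$. We shall use
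$$|g(s)|\le\tfrac12V_*|s|+C|s|^5.\tag{4}$$

Let $\nu_i,\mathcal K_i$ belong to $m_i$. Choose $a_*,s_i>0$ with
$$a_*=a+b\sum_l s_l=6\nu_is_i^2\qquad(i=1,\dots,k).$$
This amounts to a quadratic equation for $\sqrt{a_*}$, which has a positive root. Let $\mathcal S_i$ consist of the dilates of elements of $\mathcal K_i$ with $A=s_i$, and let $\mathcal S=\prod\mathcal S_i$.

The function $t\mapsto\Theta(\sum t_is_i)-\sum\nu_is_i^3t_i^3$ is stationary at $\mathbf 1=(1,\dots,1)$. When all $t_i\ge3/4$, Cauchy–Schwarz bounds its Hessian form by
$$\frac b2\Big(\sum s_i\omega_i\Big)^2-a_*\sum s_it_i\omega_i^2\le-\frac{a_*}4\sum s_i\omega_i^2 .$$
Fix $\sigma>0$ so small that
$$e(t)=\Theta\Big(\sum t_is_i\Big)-\sum\nu_is_i^3t_i^3+\sigma|t-\mathbf 1|^2$$
also has negative definite Hessian there. Its maximum there is $c_0=e(\mathbf 1)$.

Fix $\eta\in C_c^\infty(B_{2\delta};[0,1])$ with $\eta=1$ on $B_\delta$. For $y\in M_\delta$ write $\xi_i=y_i/\varepsilon$ and $\rho(x)=\min_i|x-\xi_i|$. For $t\in T=[1-\tau,1+\tau]^k$ define
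$$\Phi_{y,t}(x)=x+\sum_i(t_i-1)\,\eta(\varepsilon x-y_i)(x-\xi_i).$$
We have $D\Phi=I+O(\tau)$ uniformly in $\varepsilon$. Fix $\tau\le1/4$ so small that $\Phi$ is a diffeomorphism and
$$j:=\det D\Phi\in[\tfrac12,2],\qquad \tfrac12I\le\mathbf P:=j\,(D\Phi)^{-1}(D\Phi)^{-T}\le2I.$$
The map $\Phi$ preserves each ball $\mathcal B_i=B(\xi_i,2\delta/\varepsilon)$ and is the identity elsewhere. On $B(\xi_i,\delta/\varepsilon)$ we have $\mathbf P=t_iI$ and $j=t_i^3$. Also $V(\varepsilon\Phi(x))$ is uniformly comparable to $V(\varepsilon x)$.

Let $\zeta(x)=xe^{-|x|^2}$, $\ell_i(y,u)=\int u(x+\xi_i)\zeta(x)\,dx$ and $\ell=(\ell_i)\in\mathbb R^{3k}$. Define
$$\mathcal F(t,y,u)=J(u\circ\Phi_{y,t}^{-1})+\sigma|t-\mathbf 1|^2+|\ell(y,u)|^2,\qquad\Psi(y,u)=\max_{t\in T}\mathcal F(t,y,u).$$
A change of variables gives
$$J(u\circ\Phi^{-1})=\Theta\Big(\int\mathbf P\nabla u\cdot\nabla u\Big)+\frac12\int jV(\varepsilon\Phi)u^2-\int jG(u).\tag{5}$$
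The function $\mathcal F$ is $C^1$. For the first and last terms of (5) this is clear. The middle term is differentiated in $(t,y)$ in the form $\frac12\int V(\varepsilon x)(u\circ\Phi^{-1})^2$, which requires only $u\in H^1$.

For $v\in(H^1)^k$ put
$$W(y,v)=\sum_i\eta(\varepsilon x-y_i)v_i(x-\xi_i),\qquad d(y,u)=\min_{U\in\mathcal S}\|u-W(y,U)\|.$$
Fix $U^*\in\mathcal S$. By (5), $\mathcal F(t,y,W(y,U^*))\to e(t)$ uniformly on $T\times M$ as $\varepsilon\to0$. Hence
$$c_\varepsilon:=\max_{y\in M}\Psi(y,W(y,U^*))\to c_0.$$
For a small $r_0>0$, independent of $\varepsilon$, we work in the complete metric space
$$X_\varepsilon=\{(y,u)\in M_\delta\times H_\varepsilon:\ d(y,u)\le r_0,\ \Psi(y,u)\le c_\varepsilon\}.$$

**Lemma 4.** *As $\varepsilon\to0$, uniformly on $X_\varepsilon$,*
$$\operatorname{dist}(y,M)\to0,\qquad d(y,u)\to0,\qquad\Psi(y,u)\to c_0.$$

*Proof.* Take $\varepsilon_n\to0$ and $(y_n,u_n)\in X_{\varepsilon_n}$. Along a subsequence, $y_n\to y$ and $u_n(\cdot+\xi_{n,i})\to v_i$ weakly in $H^1$ and a.e. By compactness of $\mathcal S$, the limit $v$ is within $Cr_0$ of $\mathcal S$, and $z_n=u_n-W(y_n,v)$ satisfies $\limsup\|z_n\|\le Cr_0$.

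Choose $t_i=s_i/A(v_i)$. For $r_0$ small, $t\in T$. Since $z_n(\cdot+\xi_{n,i})\rightharpoonup0$, the quadratic integrals in (5) split. The last integral splits by the Brezis–Lieb lemma. Up to $o(1)$ we obtain
$$\int\mathbf P\nabla u_n\cdot\nabla u_n=\sum s_i+\int\mathbf P\nabla z_n\cdot\nabla z_n,$$
$$\int jV(\varepsilon_n\Phi)u_n^2=\sum t_i^3V(y_i)\int v_i^2+\int jV(\varepsilon_n\Phi)z_n^2,$$
$$\int jG(u_n)=\sum t_i^3\int G(v_i)+\int jG(z_n).$$
By $\Theta'\ge a/2$ and (4), the total contribution of $z_n$ is at least $2c\|z_n\|^2-C\|z_n\|^6$. This is at least $c\|z_n\|^2$ for small $r_0$. Therefore
$$\begin{aligned}\Psi(y_n,u_n)\ge c_0&+\sum s_i^3\big(\nu_i-Q_{m_i}(v_i)\big)+\frac12\sum t_i^3\big(V(y_i)-m_i\big)\int v_i^2\\&+\sigma|t-\mathbf 1|^2+\sum\Big|\int v_i\zeta\Big|^2+c\|z_n\|^2+o(1).\end{aligned}$$
By stability, all the explicit terms after $c_0$ are nonnegative. Since $\Psi\le c_0+o(1)$, they all vanish in the limit. Thus $y\in M$, $z_n\to0$, and $v_i=U_i(\cdot-z)$ for some $U_i\in\mathcal S_i$ and $z\in\mathbb R^3$.

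If $z\ne0$, radial monotonicity gives
$$z\cdot\int v_i\zeta=\int_{x\cdot z>0}\big(U_i(x-z)-U_i(x+z)\big)(x\cdot z)e^{-|x|^2}dx>0.$$
This contradicts $\int v_i\zeta=0$. So $v\in\mathcal S$. ∎

In particular, for small $\varepsilon$ the constraints $y\in M_\delta$ and $d\le r_0$ are inactive on $X_\varepsilon$.

### 2.2. Compactness

We use the weak slope $|d\Psi|(p)$ of $\Psi$ on $X_\varepsilon$. It is the supremum of the $\beta\ge0$ for which there is a continuous map $H(p',s)\in X_\varepsilon$, defined for $p'$ near $p$ and small $s\ge0$, with
$$\operatorname{dist}(H(p',s),p')\le s,\qquad\Psi(H(p',s))\le\Psi(p')-\beta s.$$
A point is *critical* if its weak slope is zero.

The deformation theorem [10, Theorem 2.14] states the following. Let $\Psi$ be continuous on a complete metric space and satisfy the Palais–Smale condition for the weak slope. Let $N$ be a neighbourhood of the critical set at level $c$, possibly empty if that set is empty. Then for some $\epsilon>0$, a deformation of the space, starting at the identity, carries $\{\Psi\le c+\epsilon\}\setminus N$ into $\{\Psi\le c-\epsilon\}$.

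For $p=(y,u)$, let $T(p)$ be the set of maximizers of $\mathcal F(\cdot,p)$.

**Lemma 5.** *Fix a small $\varepsilon$. For each $p\in X_\varepsilon$ there is a probability measure $\mu$ on $T(p)$ with*
$$\Big\|\int\nabla_p\mathcal F(t,p)\,d\mu(t)\Big\|\le2|d\Psi|(p).\tag{6}$$
*Moreover, $\Psi$ satisfies the Palais–Smale condition on $X_\varepsilon$.*

*Proof.* These averages form a compact convex set. Let $\omega$ be its element of least norm, and suppose $\omega\neq0$. With $\hat\omega=\omega/\|\omega\|$, we have $\langle\nabla_p\mathcal F(t,p),\hat\omega\rangle\ge\|\omega\|$ on $T(p)$. Since $T(\cdot)$ is upper semicontinuous and $\nabla_p\mathcal F$ is continuous,
$$\Psi(p'-s\hat\omega)\le\Psi(p')-s\|\omega\|/2$$
for $p'$ near $p$ and small $s$. This deformation stays in $X_\varepsilon$ by Lemma 4, which proves (6).

The $u$-component of the average is the distribution
$$-\operatorname{div}(\bar{\mathbf P}\nabla u)+\bar Vu-\bar jg(u)+2\sum_i\ell_i\cdot\zeta(x-\xi_i).\tag{7}$$
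Here $\bar{\mathbf P},\bar V,\bar j$ are the $\mu$-averages of $(a+b\int\mathbf P\nabla u\cdot\nabla u)\mathbf P$, of $jV(\varepsilon\Phi)$ and of $j$. Uniformly in $\varepsilon$, the matrix $\bar{\mathbf P}$ is bounded, elliptic and Lipschitz, $\bar V\ge V_*\bar j$, and $\bar V$ is comparable to $V(\varepsilon x)$.

Let $(y_n,u_n)$ be a Palais–Smale sequence. Along a subsequence, $y_n\to y$ and $u_n\rightharpoonup u$, and $z_n=u_n-u$ satisfies $\limsup\|z_n\|\le2r_0$. Test (7) with $z_n$. For fixed $\varepsilon$, the coefficients $\bar{\mathbf P}_n$ and $\bar V_n/V(\varepsilon x)$ are precompact in $L^\infty$, so the terms linear in $z_n$ tend to zero. Also
$$|g(u_n)z_n|\le\tfrac12V_*z_n^2+Cz_n^6+C(|u|+|u|^5)|z_n|,$$
and the last term has integral $o(1)$. Hence $c\|z_n\|^2\le C\|z_n\|^6+o(1)$, with $c,C$ independent of $\varepsilon$. For small $r_0$ this gives $z_n\to0$. ∎

### 2.3. Critical points are solutions

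**Lemma 6.** *For small $\varepsilon$, every critical point $(y,u)\in X_\varepsilon$ satisfies*
$$J'(u)=0,\qquad\Psi(y,u)=J(u),\qquad0<u\le Ce^{-c\rho}.$$
*Every maximum point of $u$ on $\overline{\Lambda_i}/\varepsilon$ lies within distance $C$ of $\xi_i$.*

*Proof.* It suffices to argue along a subsequence of an arbitrary sequence of critical points with $\varepsilon\to0$. By Lemma 4 we may assume that $y$ converges to a point of $M$ and that $\|u-W(y,U)\|\to0$ for some $U\in\mathcal S$. By Lemma 5, $\int\nabla_p\mathcal F\,d\mu=0$ for some $\mu$, so (7) vanishes.

*Step 1: regularity.* Kato's inequality and (4) give
$$-\operatorname{div}(\bar{\mathbf P}\nabla|u|)+c|u|\le C|u|^5+Ce^{-\rho}.$$
The functions $u^6$ are uniformly integrable, so the Brezis–Kato–Moser estimate bounds $u$ uniformly in $L^\infty$. The local maximum principle then gives
$$|u(x)|\le C\big(\|u\|_{L^2(B_1(x))}+e^{-\rho(x)}\big).$$
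The right side is small on $\{\rho\ge R\}$ for $R$ large and $\varepsilon$ small. On that set we compare $|u|$ with $C\sum_ie^{-c'|x-\xi_i|}$, for a small fixed $c'$. Renaming $c'$, we get $|u|\le Ce^{-c\rho}$.

Since $V$ is bounded on $\bigcup\Lambda_i$, interior estimates yield
$$\|u\|_{H^2(B_1(x))}\le Ce^{-c\rho(x)}\qquad\Big(x\in\bigcup\overline{\mathcal B_i}\Big).\tag{8}$$
In particular $u(\cdot+\xi_i)\to U_i$ locally uniformly. Together with the decay, this proves the claim about maximum points.

*Step 2: the maximizer is unique.* We claim that $\mathcal F(\cdot,y,u)\to e$ in $C^2(T)$.

The $t$-derivatives of $\mathbf P$ and $j$ are uniformly bounded. Hence, in $C^2(T)$,
$$\int\mathbf P\nabla u\cdot\nabla u\to\sum t_is_i,\qquad\int jG(u)\to\sum t_i^3\int G(U_i).$$
Write $w_t=u\circ\Phi_{y,t}^{-1}$. Outside the balls $\mathcal B_i$, the potential term is independent of $t$ and tends to zero. Inside them,
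$$\int_{\mathcal B_i}V(\varepsilon x)w_t^2=m_i\int_{\mathcal B_i}ju^2+\int_{\mathcal B_i}(V(\varepsilon x)-m_i)w_t^2.$$
The first term tends to $m_it_i^3\int U_i^2$ in $C^2(T)$.

The first two $t$-derivatives of $\Phi^{-1}$ are $O(\rho)$. So by (8), the $t$-derivatives of $w_t^2$ of order at most two have $L^1(B_1(x))$ norm at most $Ce^{-c\rho(x)}$, with a smaller $c$. The factor $V(\varepsilon x)-m_i$ is bounded on $\mathcal B_i$ and tends to zero uniformly at bounded distance from $\xi_i$. Hence the second term tends to zero in $C^2(T)$, and the claim follows.

Thus $\mathcal F(\cdot,y,u)$ is eventually strictly concave. Its unique maximizer $t$ tends to $\mathbf 1$, so it is interior to $T$. The measure $\mu$ is the point mass at $t$, and all partial derivatives of $\mathcal F$ vanish at $(t,y,u)$.

*Step 3: the penalties vanish.* Put $w=w_t$ and $u^{y'}=w\circ\Phi_{y',t}$. By (8), the map $y'\mapsto u^{y'}$ is $C^1$ into $H_\varepsilon$ near $y$, and $u^y=u$. Therefore
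$$\mathcal F(t,y',u^{y'})=J(w)+\sigma|t-\mathbf 1|^2+|\ell(y',u^{y'})|^2$$
is stationary at $y'=y$.

With $\xi'=y'/\varepsilon$, we have $u^{y'}(x+\xi_i')=w(\xi_i'+t_ix)$ for $|x|\le\delta/\varepsilon$. The region $|x|>\delta/\varepsilon$ contributes $o(1)$ to the $\xi'$-derivatives of $\ell_i$, by the decay of $\zeta$. So the Jacobian of $\xi'\mapsto\ell(y',u^{y'})$ at $\xi$ tends to the block diagonal matrix with blocks
$$\int\zeta\otimes\nabla U_i=\Big(\frac13\int|x|\,U_i'(|x|)e^{-|x|^2}dx\Big)I.$$
These blocks are negative definite. Stationarity therefore forces $\ell(y,u)=0$.

Now $\partial_u\mathcal F=0$ says that $J'(w)=0$. Since $t\mapsto w_t$ is $C^1$ into $H_\varepsilon$, the equation $\partial_t\mathcal F=0$ becomes $2\sigma(t-\mathbf 1)=0$. Thus $w=u$ and $\Psi(y,u)=J(u)$. Testing with the negative part of $u$ and applying the strong maximum principle gives $u>0$. ∎

### 2.4. Proof of Theorem 3

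By Lemmas 4 and 6, the functions $u(\cdot/\varepsilon)$ arising from critical points solve (1) and concentrate at $M$. Suppose that, for a fixed small $\varepsilon$, only $n<\infty$ distinct functions $u$ arise. Let $n_c$ be the number of them with $J(u)=c$.

Let $\pi:X_\varepsilon\to M_\delta$ be the projection. For $Z\subset X_\varepsilon$, let $\operatorname{ind}Z$ be the least number of open sets covering $Z$ on each of which $\pi$ is homotopic to a constant. This index is monotone and subadditive. If a deformation of $X_\varepsilon$ carries $Z$ into $Z'$, pulling back a cover shows that $\operatorname{ind}Z\le\operatorname{ind}Z'$.

Fix one of the $n$ solutions, with peaks at $x_i/\varepsilon$. By Lemmas 4 and 6, all critical points with this second component project into the convex set $\prod B(x_i,\delta/2)\subset M_\delta$. So the critical set at level $c$ has a neighbourhood of index at most $n_c$. The deformation theorem gives, for every $c$ and some $\epsilon>0$,
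$$\operatorname{ind}\{\Psi\le c+\epsilon\}\le\operatorname{ind}\{\Psi\le c-\epsilon\}+n_c.$$
Since $\Psi$ is bounded on $X_\varepsilon$, it follows that $\operatorname{ind}X_\varepsilon\le n$.

Pull such a cover back by the map $M\to X_\varepsilon$, $y\mapsto(y,W(y,U^*))$, and shrink it to a closed cover. This gives $\operatorname{cat}_{M_\delta}(M)\le n$. ∎

## 3. Proof of Theorem 1

We show that $m$ is stable whenever $\nu:=\sup Q_m>\kappa/(6S^3)$. Since $G(s)\le\frac m4s^2+Cs^6$, the number $\nu$ is finite.

By taking positive parts, symmetrizing and dilating, we obtain maximizing sequences of nonnegative radial nonincreasing functions with $A=1$. Let $v_n$ be any such sequence. The same bound on $G$ shows that it is bounded in $H^1$. Assume $v_n\rightharpoonup v$, and put $z_n=v_n-v$ and $\vartheta=A(v)$.

Strauss's radial compactness lemma [4] applies to $G(s)-\kappa s^6/6$. Together with the Brezis–Lieb lemma it gives
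$$\nu+o(1)=B_m(v)+\frac\kappa6\int z_n^6-\frac m2\int z_n^2\le\nu\vartheta^3+\frac\kappa{6S^3}(1-\vartheta)^3-\frac m2\int z_n^2+o(1).$$
This forces $\vartheta=1$ and $z_n\to0$ in $H^1$. Hence the set $\mathcal K$ of nonnegative radial nonincreasing maximizers with $A=1$ is nonempty and compact.

Every maximizer of $Q_m$ is nonnegative, since otherwise its positive part would do better. It is also a dilate of a minimizer of $A$ on $\{B_m=1\}$. Byeon, Jeanjean and Mariş [7] prove that all such minimizers are radial and monotone about some point. Their hypotheses are that minimizers exist, that minimizers are $C^1$ solutions of the Euler equation tending to zero at infinity, and that solutions satisfy the Pohozaev identity. We have just proved existence, and the rest follows from standard elliptic regularity. So $m$ is stable, and Theorem 3 applies.

It remains to check (3) in the three cases. In case (a), a function equal to $s$ on a large ball and cut off in a unit layer has $B_{m_i}>0$. In case (c), any fixed nonnegative test function works once $\lambda$ is large.

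In case (b), let $v$ be a fixed cut-off of $(\mu/(\mu^2+|x|^2))^{1/2}$, with $\mu\to0$. By [5], $A(v)$ has a positive limit, and
$$\frac{\int v^6}{A(v)^3}=S^{-3}+O(\mu),\qquad\int v^2=O(\mu).$$
The function $G_0=G-s^6/6$ satisfies $G_0\ge-Cs^2$ on $[0,\infty)$. Since $v\ge(2\mu)^{-1/2}$ on $B_\mu$, we have $\mu^{-1}\int_{B_\mu}G_0(v)\to\infty$. Hence $Q_{m_i}(v)>1/(6S^3)$ for small $\mu$. ∎

## 4. The double-power equation

In this section $1<q<5$, and
$$f(s)=\lambda s^q+s^5-s,\qquad F(s)=\int_0^sf,\qquad h(s)=sf'(s)-f(s)=\lambda(q-1)s^q+4s^5.$$
After translation, every solution $u$ of (2) is radial, satisfies $u'<0$ for $r>0$, and decays like a positive multiple of $e^{-r}/r$ [13]. We always centre it and write $\alpha=u(0)$. Arguments $u(r)$ are often omitted, and a dot denotes $r\,d/dr$.

### 4.1. Consequences of the Pohozaev identity

The function $\Pi=r^3(u'^2+2F)+r^2uu'$ vanishes at $0$ and at $\infty$. It satisfies
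$$\Pi'=r^2p(r),\qquad p=6F-uf=u^2\Big(\lambda\frac{5-q}{q+1}u^{q-1}-2\Big).$$
The bracket is strictly decreasing in $r$. Hence
$$\Pi>0\ \text{ on }(0,\infty),\qquad\lambda\alpha^{q-1}>1,\qquad\int u^2=\lambda\frac{5-q}{2(q+1)}\int u^{q+1}.\tag{9}$$

Put
$$\theta=-\frac{ru'}u,\qquad K=\frac{r^2f}u,\qquad E=K-3\theta(1-\theta).$$
Direct computation gives
$$\dot\theta=2\theta(1-\theta)+E,\qquad ru^2\dot\theta=\Pi+r^3(uf-2F),\qquad ru^2E=3\Pi-r^3p.$$
It follows that
$$\dot\theta>0,\qquad E>0.\tag{10}$$
The first inequality holds because $uf>2F$. The second is clear where $p(r)\le0$. Where $p(r)>0$, the function $p$ decreases strictly on $(0,r)$, so $3\Pi>r^3p$.

### 4.2. The linearized equation

Let $L=-\Delta-f'(u)$, acting on radial functions. Let $\psi$ solve $\psi''+f'(u)\psi=0$ on $[0,\infty)$ with $\psi\sim e^{-r}$, and put $\phi=\psi/r$. Then $L\phi=0$ for $r>0$.

By Sturm theory, the number $n$ of zeros of $\psi$ in $(0,\infty)$ is the radial Morse index of $u$. The radial kernel of $L$ is one-dimensional if $\psi(0)=0$, and trivial otherwise. Clearly $(-1)^n\psi(0)\ge0$.

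Write $\langle v\rangle=\int_0^\infty\phi v\,r^2dr$. The identity
$$\big(r^2(v\phi'-v'\phi)\big)'=r^2\phi\,Lv\tag{11}$$
gives $\langle Lv\rangle=\psi(0)v(0)$ for regular decaying $v$. Since $L(ru')=2f$ and $Lu=-h$, we obtain
$$\langle f\rangle=0,\qquad\langle h\rangle=-\alpha\psi(0).\tag{12}$$

**Proposition 7.** *For every solution of* (2), *$n\in\{1,2\}$ and $\langle u^q\rangle>0$.*

*Proof.* If $n=0$, then $\langle h\rangle>0$ and $\psi(0)\ge0$, contradicting (12).

If $n=1$, let $\beta>0$ be the value of $h/u^q$ at the zero of $\phi$. Since $h/u^q$ decreases in $r$, the function $\beta u^q-h$ has the sign of $\phi$. Hence $\beta\langle u^q\rangle>\langle h\rangle\ge0$.

From now on let $n\ge2$, and let $z'<z$ be the last two zeros of $\phi$. Put $\gamma(r)=2f/h$.

*Step 1: $\theta(z)<1$.* The function $v=(ru)'=(1-\theta)u$ satisfies $v''+f'(u)v=h$. Therefore
$$\psi'(z)v(z)=\int_z^\infty\psi h\,dr>0.$$
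Since $\psi'(z)>0$, we get $v(z)>0$.

*Step 2: $\gamma>\frac12$ on $(0,z]$, and $\gamma(z')<\gamma(z)$.* For any real $\beta$, the difference $\gamma-\beta$ has the sign of
$$-2u^{1-q}+\lambda\big(2-\beta(q-1)\big)+(2-4\beta)u^{5-q}.$$
This expression is strictly increasing in $u$ if $\beta\le\frac12$, and strictly concave in $\log u$ if $\beta\ge\frac12$. Consequently:

- (i) $\gamma(r_2)>\min\{\gamma(r_1),\gamma(r_3)\}$ whenever $r_1<r_2<r_3$;
- (ii) if $\gamma(r_1)\le\frac12$, then $\gamma(r_2)<\gamma(r_1)$ for all $r_2>r_1$.

Take $\beta=\theta(z)$ and $v=ru'+\beta u=(\beta-\theta)u$. Then $Lv=(\gamma-\beta)h$ and $v(z)=0$. By (10), $v(z')>0$. Integrating (11) gives
$$\int_z^\infty\phi h(\gamma-\beta)r^2dr=0,\qquad\int_{z'}^z\phi h(\gamma-\beta)r^2dr=-z'^2v(z')\phi'(z')>0.$$
Since $\phi<0$ on $(z',z)$, there are $r'\in(z',z)$ and $r''>z$ with $\gamma(r')<\beta\le\gamma(r'')$.

By (i), $\gamma<\gamma(r')$ on $(0,r')$ and $\gamma>\gamma(r')$ on $(r',r'')$. In particular $\gamma(z')<\gamma(z)$. By (ii), $\gamma>\frac12$ on $(0,r']$, and hence on $(0,r'')$.

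*Step 3: $n=2$.* By Steps 1 and 2 and (10), there is an open interval $I\supset(0,z]$ on which
$$0<\theta<1,\qquad N:=r^2h/u<4K.$$
Suppose $n\ge3$. Replace $\phi$ by a nearby solution $\tilde\phi$ of the same linear equation that still has three zeros in $I$ and does not vanish where $\theta=\frac12$. Since $\theta$ is increasing, $\tilde\phi$ has consecutive zeros $r_1<r_2$ in $I$ such that $x:=\theta-\frac12$ does not vanish on $[r_1,r_2]$.

The quotient $\chi=\tilde\phi/u$ solves $\ddot\chi-2x\dot\chi+N\chi=0$. So $R=\dot\chi/\chi$ satisfies
$$\dot R+R^2-2xR+N=0$$
and runs from $+\infty$ to $-\infty$ on $(r_1,r_2)$.

Put $w=\theta(1-\theta)=\frac14-x^2$ and $R_0(x)=\frac1{2x}-2x$. For $0<|x|<\frac12$ one checks that
$$R_0'\le-4,\qquad2wR_0'+R_0^2-2xR_0+12w=0.$$
Since $\dot x=2w+E$ and $N<12w+4E$, (10) gives
$$\dot R_0+R_0^2-2xR_0+N\le(R_0'+4)E\le0.$$
Thus $D=R-R_0$ satisfies $\dot D\ge(2x-R-R_0)D$. It is positive near $r_1$, so it stays positive. This contradicts $D\to-\infty$ at $r_2$.

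*Step 4: $\langle u^q\rangle>0$ when $n=2$.* The function $s^4$ is strictly convex in the variable $s^{q-1}$. Subtract its chord through $s=u(z)$ and $s=u(z')$, and multiply by $s$. This gives
$$P(s)=s^5+c_2s^q+c_1s,\qquad c_1>0,$$
such that $P(u)$ has the same sign as $\phi$.

Write $P=k_1f+k_2h+k_3s^q$. Comparing coefficients gives $k_1=-c_1<0$ and $k_2=(1+c_1)/4>0$. At both $z'$ and $z$,
$$\tfrac12k_1\gamma+k_2+k_3u^q/h=0.$$
Both $\gamma$ and $u^q/h$ are larger at $z$ than at $z'$, so $k_3>0$. Finally, (12) and $\psi(0)\ge0$ give
$$0<\langle P\rangle=-k_2\alpha\psi(0)+k_3\langle u^q\rangle\le k_3\langle u^q\rangle.\qquad∎$$

### 4.3. Continuation

Let $Y$ be the Banach space of continuous radial functions with finite norm $\sup(1+r)e^r|v|$. For radial $v$,
$$r\,(1-\Delta)^{-1}v=e^{-r}\int_0^r s\,v(s)\sinh s\,ds+\sinh r\int_r^\infty s\,v(s)e^{-s}ds.$$
This formula shows that, for $\beta>1$, the operator $(1-\Delta)^{-1}$ maps $\{|v|\le e^{-\beta r}\}$ into a precompact subset of $Y$.

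**Lemma 8.** *Every solution $(\lambda_0,u_0)$ of* (2), *with $u_0(0)=\alpha_0$, lies on a real analytic curve of solutions $(\lambda(\alpha),u_\alpha)\in\mathbb R\times Y$ with $u_\alpha(0)=\alpha$. The curve contains all solutions with $(\lambda,u(0))$ near $(\lambda_0,\alpha_0)$. It continues to an interval $(\alpha_*,\alpha_0]$ on which $\lambda(\alpha)$ is unbounded.*

*Proof.* We first prove compactness. Let $(\lambda_n,u_n)$ be solutions with $(\lambda_n,u_n(0))\to(\lambda,\alpha)\in(0,\infty)^2$. By continuous dependence for the ODE, $u_n$ converges in $C^1_{\rm loc}$. By (9), $f(\alpha)>0$. Hence $\theta_n(R)\ge c>0$ for some small $R$, and (10) gives $u_n\le Cr^{-c}$ for $r\geq R$. Comparison then gives $u_n\le C_\beta e^{-\beta r}$ for every $\beta<1$. Choosing $\beta q>1$, we see that $u_n$ converges in $Y$, and in $H^1$, to a solution.

Next consider the map
$$(\lambda,v)\mapsto\big(v-(1-\Delta)^{-1}(\lambda v^q+v^5),\ v(0)\big)\in Y\times\mathbb R.$$
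It is real analytic on the open set where $\inf(1+r)e^rv>0$, and its derivative is Fredholm of index zero.

At a solution, an element $(\mu,v)$ of the kernel satisfies $Lv=\mu u^q$ and $v(0)=0$. Then $\mu\langle u^q\rangle=\psi(0)v(0)=0$. Proposition 7 gives $\mu=0$, and ODE uniqueness gives $v=0$. The analytic inverse function theorem and the compactness just proved yield the local statements. The same computation gives
$$\lambda'(\alpha)=\psi(0)/\langle u_\alpha^q\rangle.\tag{13}$$

Continue the curve maximally to the left, to $(\alpha_*,\alpha_0]$. Suppose $\lambda(\alpha)$ is bounded there. By (9), $\alpha_*>0$ and $\lambda$ is bounded away from zero. Compactness then gives a limiting solution with $u(0)=\alpha_*$. The local curve through it extends ours, a contradiction. ∎

### 4.4. Stability throughout the existence range

Write $B^\lambda$ and $Q^\lambda$ for $B_1$ and $Q_1$ when $g=\lambda s_+^q+s_+^5$. The functional $B^\lambda$ is $C^2$. For a solution $u$ at $\lambda=\lambda_1$, put
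$$\Sigma=\{v\in H^1_{\rm rad}:A(v)=A(u)\}.$$
The Hessian of $-B^{\lambda_1}|_\Sigma$ at $u$ is the quadratic form of $L$ on the tangent space. We have
$$L(ru')=-2\Delta u,\qquad\int ru'\,L(ru')=-A(u)<0.$$
So the tangent space is the $L$-orthogonal complement of the negative direction $ru'$. The Hessian therefore has index $n-1$ and the same kernel as $L$. Since $L$ is a compact perturbation of $1-\Delta$, we conclude:

(∗) If $n=1$ and $\psi(0)\ne0$, then $u$ is a strict local maximizer of $B^{\lambda_1}|_\Sigma$.

Whenever $n=1$, the following reduction is available. Choose coordinates $(s,w)$ on $\Sigma$, centred at $u$, with $s\in\mathbb R$ and with the Hessian coercive in $w$. For $s$ in a small interval and $\lambda$ near $\lambda_1$, the function $-B^\lambda(s,\cdot)$ is strictly convex on a fixed small ball. By the implicit function theorem it has an interior minimizer there. Call the minimum $e_\lambda(s)$.

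The function $e_\lambda(s)$ is jointly continuous, and $C^1$ in $s$. Its critical points and strict local minimizers correspond to those of $-B^\lambda|_\Sigma$ near $u$.

Such a critical point has Lagrange multiplier near $1$. So it is a dilate of a solution of (2) that is close to $u$ in $H^1$, and hence uniformly close by the Brezis–Kato estimate. By Lemma 8, that solution lies on the local curve through $u$.

**Proposition 9.** *For every $\lambda_1>\lambda_q$, the number $m=1$ is stable for $g=\lambda_1s_+^q+s_+^5$.*

*Proof.* Choose a solution with $\lambda_0<\lambda_1$ and follow its curve to the left. The analytic function $\lambda(\alpha)$ is unbounded. So there is $\alpha_1$ with $\lambda(\alpha_1)=\lambda_1$ and $\lambda'<0$ on a punctured neighbourhood of $\alpha_1$.

On that punctured neighbourhood, (13) and Proposition 7 give $\psi(0)<0$. Hence $n$ is odd, so $n=1$, and (∗) applies to $u_\alpha$. By lower semicontinuity of the index, $u=u_{\alpha_1}$ also has $n=1$.

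Apply the reduction at $u$. Since $\lambda(\cdot)$ is strictly monotone near $\alpha_1$, each $e_\lambda$ has exactly one critical point, and this point tends to $0$ as $\lambda\to\lambda_1$. For $\lambda\ne\lambda_1$ it is a strict local minimizer, and therefore minimizes $e_\lambda$ on the whole interval. Passing to the limit, $0$ minimizes $e_{\lambda_1}$. It is a strict local minimizer because there is no other critical point. Thus $u$ is a strict local maximizer of $Q:=Q^{\lambda_1}$ on $\Sigma$.

Now let $v\in H^1$ be close to $u$, with $Q(v)\ge Q(u)$. Note that $Q(u)>0$ by the Pohozaev identity. Let $v^*$ be the Schwarz rearrangement of $v_+$. Then
$$Q(v^*)\ge Q(v),\qquad A(v^*)\le A(v),\qquad\|v^*-u\|_2\le\|v-u\|_2.$$
The last two inequalities show that $v^*\to u$ in $H^1$ as $v\to u$. So the dilate of $v^*$ that lies in $\Sigma$ equals $u$, and $Q(v)=Q(u)$.

This proves $Q\le Q(u)$ near $u$. Any nearby $v$ with equality is a local maximizer of $Q$, so it is a dilate of a solution of (2). By [13] it is a translate of $v^*$, which is a dilate of $u$. Stability follows, with $\mathcal K$ consisting of the normalized dilate of $u$. ∎

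## 5. Proof of Theorem 2

The substitution $U(x)=m^{1/4}u(\sqrt m\,x)$ preserves $A$. It turns $B_m$ with parameter $\lambda$ into $B_1$ with parameter $\lambda m^{(q-5)/4}$.

**Part 1.** By this scaling and Proposition 9, every $m_i$ is stable. Theorem 3 gives (C).

**Part 2.** Suppose that a sequence of solutions concentrates at $M$. Choose $i$ with $m_i=\bar m$, and put $w_\varepsilon(x)=u_\varepsilon(x_{i,\varepsilon}+\varepsilon x)$.

These functions are bounded in $L^1\cap L^\infty$, and testing the equation bounds them in $H^1$. At the local maximum $0$ we have $g(w_\varepsilon(0))\ge V_*w_\varepsilon(0)$, since otherwise $w_\varepsilon$ would be strictly subharmonic nearby. So $w_\varepsilon(0)\ge c>0$.

By elliptic estimates, a subsequence converges locally uniformly to a positive $H^1$ solution of
$$-a'\Delta w+\bar mw=\lambda w^q+w^5$$
for some $a'\ge a$. After scaling, this solves (2) with parameter $\lambda\bar m^{(q-5)/4}$. That parameter is therefore at least $\lambda_q$.

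**Part 3.** For $q>3$, case (b) in Section 3 gives a maximizer of $Q^\lambda$, and hence a solution of (2), for every $\lambda>0$. So $\lambda_q=0$.

Let $q\le3$. Then $\lambda_q\le\lambda_q^*$ by [19]. Suppose that solutions exist along a sequence $\lambda\to0$. By (9), $\alpha\to\infty$.

Applying $r\,d/dr$ to the logarithm of $-u'/(ru^3)=\theta/(r^2u^2)$ gives $E/\theta>0$. So this quantity is at least its value $f(\alpha)/(3\alpha^3)$ at $0$. Integration gives an estimate of Atkinson–Peletier type [3]: for large $\alpha$,
$$u^{-2}\ge\alpha^{-2}+\frac{f(\alpha)}{3\alpha^3}r^2\ge\alpha^{-2}+\frac{\alpha^2r^2}6.$$
Hence $\int u^4\le C\alpha^{-2}$.

On the other hand, $-\Delta u\le2\alpha^5$ gives $u\ge\alpha/2$ for $r\le\alpha^{-2}$. Therefore $u\ge(1-\Delta)^{-1}u^5\ge c/\alpha$ on $B_1$, and $\int u^2\ge c\alpha^{-2}$. Since $u^{q+1}\le u^2+u^4$, the last identity in (9) yields $1\le C\lambda$. This contradiction shows that $\lambda_q>0$.

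Finally let $q<3$. By [19], at $\lambda=\lambda_q^*$ the functional $I=\frac12A-B^\lambda$ has a positive minimizer $u$ on its Nehari manifold.

If $v\ge0$ and $Q^\lambda(v)>0$, the path $t\mapsto v(\cdot/t)$ joins $0$ to negative energies, so it meets that manifold. Hence
$$I(u)\le\max_{t>0}I(v(\cdot/t))=\tfrac13\big(6Q^\lambda(v)\big)^{-1/2}.$$
By the Pohozaev identity, equality holds for $v=u$. So $u$ maximizes $Q^\lambda$, and consequently $n=1$.

By Lemma 8, $\lambda(\alpha)$ is analytic and nonconstant on the curve through $u$. Thus $u$ is isolated among the solutions with $\lambda=\lambda_q^*$. It follows that $0$ is a strict local minimizer of the reduced function $e_{\lambda_q^*}$ of §4.4. By continuity, $e_\lambda$ has an interior local minimizer for every nearby $\lambda$. So (2) is solvable for some $\lambda<\lambda_q^*$, which proves $\lambda_q<\lambda_q^*$. ∎

**The energy of the new solutions.** Let $k=1$ and $\lambda_q<\lambda m_1^{(q-5)/4}<\lambda_q^*$. By [19], the profile from Proposition 9 has $I=\frac13(6\nu_1)^{-1/2}>\frac13S^{3/2}$, that is, $\nu_1<1/(6S^3)$. By Lemmas 4 and 6, the rescaled energies of our solutions converge to
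$$c_0=\max_{s>0}\big(\Theta(s)-\nu_1s^3\big)>\max_{s>0}\Big(\Theta(s)-\frac{s^3}{6S^3}\Big)=c^*,$$
as stated in the introduction.
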